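\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\rH}{\mathrm H}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\U}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
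\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\n}{\natural}

\begin{document}
\title{Hodge weights of the string bracket beyond the elliptic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest, Ramadoss and Zhang showed that the Chas--Sullivan bracket of a simply connected closed manifold is filtered by Hodge weight. They conjectured that it is graded, and later proved this for rationally elliptic manifolds. We disprove the conjecture in every dimension $d\ge4$ and determine exactly which weights can occur in a bracket. For nontrivial connected sums, and for all manifolds of dimension at most five, we show that the bracket is graded if and only if the manifold is rationally elliptic. This equivalence fails in every dimension $d\ge6$, where we construct rationally hyperbolic manifolds with graded bracket. We also show that the conjecture cannot be repaired by choosing another splitting of the Hodge filtration.
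\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $M$ be a simply connected closed oriented manifold of dimension $d$, and let $LM$ be its free loop space. The reduced rational $S^1$-equivariant homology of $LM$ carries two well-known structures. One is the string bracket of Chas and Sullivan \cite{CS}, a Lie bracket of degree $2-d$. The other is the Hodge decomposition \cite{BFG}
\begin{equation}\label{hodge}
\overline{\rH}{}^{S^1}_\bullet(LM,\Q)\,=\,\bigoplus_{p\ge1}\HC^{(p)}(M),
\end{equation}
where $\HC^{(p)}(M)$ is the subspace on which the $n$-fold covering of the circle acts by $n^{p-1}$ for all $n$. We call $p$ the \emph{weight}. The indexing is that of Berest, Ramadoss and Zhang, who identified $\HC^{(p)}(M)$ with the $p$-th Lie--Hodge homology of a Quillen model of $M$ \cite[Theorem 4.2]{BRZ1}. With respect to \eqref{hodge}, the bracket has components
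\[
\{-,-\}^{p,q}_r:\ \HC^{(p)}(M)\otimes\HC^{(q)}(M)\to\HC^{(r)}(M).
\]
We say that it is \emph{Hodge graded} if these vanish for all $r\ne p+q-2$.

By \cite[Theorems 3.3 and 4.3]{BRZ1}, the component $\{-,-\}^{p,q}_r$ vanishes for $r>p+q-2$, and for all $r\ne p+q-2$ if $\min(p,q)\le2$. A filtration theorem for the loop product had been proved earlier by F\'elix and Thomas \cite{FT}. Conjecture 1 of \cite{BRZ1} predicts that the string bracket is always Hodge graded. The strongest result in this direction that we know of is \cite[Theorem 1.1]{BRZ2}, which proves the conjecture when $M$ is rationally elliptic, that is, when $\pi_\bullet(M)\otimes\Q$ is finite-dimensional. Its proof rests on the Duflo--Kontsevich isomorphism. For arbitrary $M$, Naito \cite{Na} showed that loop multiplication by classes coming from self-equivalences of $M$ is homogeneous. The necklace bracket of a free algebra is not graded \cite[\S3.5.2]{BRZ1}, but that example lacks Poincar\'e duality and so lies outside the conjecture.

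This paper has two aims: to settle the conjecture, and to decide whether ellipticity is the right hypothesis in \cite{BRZ2}. We now state the results.

Call a triple $(p,q,r)$ with $p,q\ge3$ \emph{admissible} if
\[
2\le r\le p+q-2\qquad\text{and}\qquad r\equiv p+q \pmod 2 .
\]
Call a graded algebra \emph{monogenic} if it is generated by one element. Our first theorem gives the optimal general restriction on weights (see Proposition~\ref{range} and Theorem~\ref{sum}).

\begin{theorem}\label{T1}
$(i)$ For every $M$ and all $p,q\ge3$, the component $\{-,-\}^{p,q}_r$ vanishes unless $(p,q,r)$ is admissible.

$(ii)$ Let $M=M_1\#M_2$, where neither $M_i$ is a rational homology sphere. If both algebras $\rH^\bullet(M_i,\Q)$ are monogenic, then $M$ is rationally elliptic and its bracket is Hodge graded. Otherwise $\{-,-\}^{p,q}_r\ne0$ for \emph{every} admissible triple $(p,q,r)$.
\end{theorem}

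Since $(3,3,2)$ is admissible, the connected sum of two copies of $S^2\times S^{d-2}$ is a counterexample to the conjecture for each $d\ge4$. We also obtain a converse to \cite{BRZ2} for highly connected manifolds.

\begin{corollary}\label{C1}
Let $M$ be $(n-1)$-connected of dimension $d\le3n-1$, where $n\ge2$. This includes every simply connected $M$ with $d\le5$. The following are equivalent:
\begin{itemize}
\item[(a)] the string bracket of $M$ is Hodge graded;
\item[(b)] $M$ is rationally elliptic;
\item[(c)] $\dim\rH^\bullet(M,\Q)\le4$.
\end{itemize}
\end{corollary}

In Duflo's theorem, the symmetrization map becomes multiplicative only after a correction. One might hope that a corrected form of \eqref{hodge} always grades the bracket. It does not. Write $\fs(M)$ for the string Lie algebra, and $\gr\fs(M)$ for the same space with the bracket given by the top components $\{-,-\}^{p,q}_{p+q-2}$.

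\begin{theorem}\label{T2}
Let $M$ be the connected sum of $g\ge2$ copies of $S^n\times S^n$, with $n\ge3$ odd. There is no isomorphism of Lie algebras $\fs(M)\cong\gr\fs(M)$ that preserves homological degree.
\end{theorem}

Theorem~\ref{T1} and Corollary~\ref{C1} suggest that a Hodge graded bracket characterizes elliptic manifolds. Our last theorem shows that this is false in every dimension not covered by the corollary (see Theorem~\ref{toric}).

\begin{theorem}\label{T3}
For every $d\ge6$ there is a simply connected closed $d$-manifold which is rationally hyperbolic and whose string bracket is Hodge graded. For $d=6$, any quasitoric manifold over the dodecahedron is an example.
\end{theorem}

Thus the implication ``Hodge graded $\Rightarrow$ elliptic'' holds in dimension $d$ exactly when $d\le5$. We do not obtain an intrinsic description of all manifolds with Hodge graded bracket.

Both constructions are modelled on Abbaspour's work on $3$-manifolds \cite{Ab}, where a separating sphere produces nontrivial loop products and a hyperbolic structure makes them vanish. For Theorem~\ref{T1} we use classes built from the separating sphere, and we detect their brackets by cyclic words in a free product. Such words also underlie Lambrechts' study of the Betti numbers of $L(M_1\#M_2)$ \cite{La}. For Theorem~\ref{T3} we use a graded Lie algebra which imitates the reflection group of a right-angled polyhedron in hyperbolic $3$-space.

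Section~\ref{S2} recalls the algebraic model of the bracket and proves Theorem~\ref{T1}$(i)$. Section~\ref{S3} treats connected sums, and Section~\ref{S4} proves Theorem~\ref{T3}. Two nonvanishing statements about cyclic words are proved in the Appendix.

\subsection*{Notation}
The ground field is $k=\Q$, and signs follow the Koszul rule. For an augmented DG algebra $R$ with augmentation ideal $\bar R$, put $R_\n=R/(k+[R,R])=\bar R/[\bar R,\bar R]$. The class of $x$ in $R_\n$ is written $|x|$.

For a DG Lie algebra $\fl$, we regard $\Sym^p\fl$ as a subspace of $\U\fl$ by symmetrization. The decomposition $\U\fl=\bigoplus_p\Sym^p\fl$ is stable under the adjoint action and induces a decomposition $(\U\fl)_\n=\bigoplus_{p\ge1}(\U\fl)^{(p)}_\n$. We write $\pr_p$ for its projections. They commute with Lie algebra maps, including those that preserve only parity. Rotating each term of a symmetrized product gives
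\begin{equation}\label{plusone}
|xy|\in(\U\fl)_\n^{(p+1)}\qquad\text{for }x\in\fl,\ y\in\Sym^p\fl .
\end{equation}
Standard facts of rational homotopy theory can be found in \cite{FHT}. References to \cite{BRZ1} follow the numbering of its arXiv version.

\section{The string bracket in a Poincar\'e duality model}\label{S2}

Apart from Proposition~\ref{range}, the material in this section is known.

\subsection{The necklace bracket}\label{S2.1}
By a \emph{Poincar\'e duality algebra} of dimension $d$ we mean a finite-dimensional commutative cochain algebra $\cA$, with $\cA^0=k$ and $\cA^1=0$, together with a chain map $\int:\cA\to k$ of degree $-d$ such that the pairing $\int xy$ is nondegenerate. By \cite[Theorem 1.1]{LS}, $M$ has a rational model of this kind.

Let $C=\cA^*$ and $V=\bar C[-1]$. The Lie and associative cobar constructions of $C$ are $\cL=L(V)$ and $R=T(V)=\U\cL$. The DG Lie algebra $\cL$ is a Quillen model of $M$, and
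\[
\HC^{(p)}(M)\cong\rH_\bullet(R_\n^{(p)})
\]
by \cite[Theorem 4.2]{BRZ1}.

Write $V=V^\circ\oplus kz$, where $z$ is the generator of degree $d-1$ given by $\int$. The pairing of $\cA$ induces a pairing $\langle-,-\rangle$ on $V$, which has radical $kz$. The subalgebras $\cL^\circ=L(V^\circ)$ and $R^\circ=T(V^\circ)$ are stable under the differential. Since $\cA^{d-1}=0$, we have $dz=\omega$, where $\omega\in\cL^\circ$ is the quadratic element inverse to the pairing on $V^\circ$.

Fix a homogeneous basis of $V$. For a basis vector $e$, the cyclic derivative $\partial_e:R_\n\to R$ is given on words in the basis by
\[
\partial_e|v_1\cdots v_\ell|=\sum_{j:\,v_j=e}\pm\, v_{j+1}\cdots v_\ell\,v_1\cdots v_{j-1}.
\]
The string bracket is induced by the necklace bracket
\begin{equation}\label{neck}
\{\alpha,\alpha'\}=\sum_{e,e'}\pm\langle e,e'\rangle\,|\partial_e\alpha\cdot\partial_{e'}\alpha'|
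\end{equation}
on $R_\n$; see \cite{CEG}, \cite[\S4.2]{BRZ1}, \cite{BRZ2} and \cite{NW}. By \cite[Lemma 6.2]{BRZ1},
\begin{equation}\label{deriv}
\partial_e\big(R_\n^{(p)}\big)\subseteq\Sym^{p-1}\cL .
\end{equation}

For $\alpha\in R^\circ_\n$, the operator $\{\alpha,-\}$ on $R^\circ_\n$ is induced by the derivation of $R^\circ$ that sends $e'$ to $\sum_e\pm\langle e,e'\rangle\partial_e\alpha$. We denote this derivation by $\{\alpha,-\}$ as well. It commutes with the differential when $\alpha$ is a cycle, because the pairing is cyclic on the non-counital coalgebra $V^\circ[1]$ (see \cite{BCER} and \cite[\S3.2]{BRZ1}).

Suppose that $V_1$ is an orthogonal summand of $V^\circ$ spanned by basis vectors, and let $\omega_1$ be the corresponding summand of $\omega$. Since $\omega_1$ is inverse to the pairing on $V_1$, the Leibniz rule gives
\begin{equation}\label{moment}
\{\alpha,\omega_1\}=\pm\sum_{e\in V_1}[\partial_e\alpha,e],
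\end{equation}
where the sum runs over the basis of $V_1$.

\subsection{Relation to the cup product}
Let $\fa$ be any Quillen model of $M$, concentrated in positive degrees. The Hochschild homology of $\U\fa$ is $\rH_\bullet(\fa;\U\fa)=\bigoplus_p\rH_\bullet(\fa;\Sym^p\fa)$. By \cite[Theorem 2.2 and Proposition 2.4]{BRZ1}, the maps of the Connes sequence restrict to
\[
B:\HC^{(p)}(M)\to\rH_\bullet(\fa;\Sym^{p-1}\fa),\qquad I:\rH_\bullet(\fa;\Sym^p\fa)\to\HC^{(p)}(M).
\]
The next proposition comes from \cite{CEEY} and \cite{BRZ2}. We recall the argument.

\begin{proposition}\label{cup}
For every DG $\fa$-module $P$, the cap product with the fundamental class is an isomorphism $\cD:\rH^\bullet(\fa;P)\to\rH_\bullet(\fa;P)$. In terms of the cup product of $\rH^\bullet(\fa;\U\fa)$,
\[
\{\alpha,\alpha'\}=\pm\, I\cD\big(\cD^{-1}B\alpha\cup\cD^{-1}B\alpha'\big).
\]
\end{proposition}

\begin{proof}
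The operations $B$, $I$, $\cup$ and $\cap$ are compatible with quasi-isomorphisms, so we may take $\fa=\cL$. Cohomology and homology are then computed by the twisted tensor products $\cA\otimes P$ and $C\otimes P$. The map $\cD$ is induced by the isomorphism of $\cA$-modules $\cA\cong C$. The class $B\alpha$ is represented by $\sum_e\pm\, e\otimes\partial_e\alpha\in\bar C\otimes R$, the cup product is the product of $\cA\otimes R$, and $I\cD(x\otimes y)=(\int x)\,|y|$. The right-hand side is therefore \eqref{neck}.
\end{proof}

The fundamental class is unique up to a scalar. Hence any Poincar\'e duality model of $M$ may be used to decide whether a component $\{-,-\}^{p,q}_r$ vanishes.

\subsection{The possible weights}
The following proposition is Theorem~\ref{T1}$(i)$.

\begin{proposition}\label{range}
If $p,q\ge3$, then $\{R_\n^{(p)},R_\n^{(q)}\}$ lies in the sum of the $R_\n^{(r)}$ with $(p,q,r)$ admissible.
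\end{proposition}

\begin{proof}
By \eqref{neck} and \eqref{deriv}, it suffices to consider $|xy|$ with $x\in\Sym^{p-1}\cL$ and $y\in\Sym^{q-1}\cL$. By the Poincar\'e--Birkhoff--Witt theorem, its components have weight at most $p+q-2$. The antipode of $\U\cL$ is an anti-automorphism acting on $\Sym^r\cL$ by $(-1)^r$. It multiplies $|xy|$ by $(-1)^{p+q}$, so only weights $r\equiv p+q\pmod2$ occur. Finally, the projections $\pr_r$ preserve word length in $V$. The summand $R_\n^{(1)}=V$ has word length one, while $xy$ involves only longer words.
\end{proof}

\section{Connected sums}\label{S3}

In this section we prove Theorem~\ref{T1}$(ii)$, Corollary~\ref{C1} and Theorem~\ref{T2}.

\subsection{Rational connected sums}
Let $\cA_1$ and $\cA_2$ be Poincar\'e duality algebras of dimension $d$. Their connected sum $\cA_1\#\cA_2$ is the quotient of $\cA_1\times_k\cA_2$ obtained by identifying the two top elements of integral $1$. If $\cA_i$ is a model of $M_i$, then $\cA_1\#\cA_2$ is a model of $M_1\#M_2$ (see \cite[\S3.1]{FOT}). Theorem~\ref{T1}$(ii)$ is therefore a special case of the following statement.

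\begin{theorem}\label{sum}
Suppose that $M$ has a model $\cA_1\#\cA_2$ with $\dim\rH^\bullet(\cA_i)>2$ for $i=1,2$. If both algebras $\rH^\bullet(\cA_i)$ are monogenic, then $M$ is rationally elliptic and its bracket is Hodge graded. Otherwise $\{-,-\}^{p,q}_r\ne0$ for every admissible $(p,q,r)$.
\end{theorem}

We first find suitable homotopy classes in the summands.

\begin{lemma}\label{classes}
Let $\cA$ be a Poincar\'e duality algebra with $\dim\rH^\bullet(\cA)>2$.

$(i)$ There is a homogeneous cycle $a\in\cL^\circ$ whose class in $\rH_\bullet(\cL)$ is nonzero and has zero bracket with itself.

$(ii)$ If $\rH^\bullet(\cA)$ is not monogenic, then $a$ can be chosen of even degree.
\end{lemma}

\begin{proof}
Let $\Lambda Z$ be the minimal Sullivan model of $\cA$, so that $Z^j$ is dual to $\rH_{j-1}(\cL)$. The algebras $\cL$ and $\cL^\circ$ agree in degrees $\le d-2$. Hence, for $j\le d-1$, every class in $\rH_{j-1}(\cL)$ is represented in $\cL^\circ$.

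Since $\cA$ has cohomology in some degree strictly between $0$ and $d$, we have $Z^{\le d-1}\ne0$. This gives a cycle $a\in\cL^\circ$ with nonzero class in $\rH_\bullet(\cL)$. If the class of $[a,a]$ is nonzero, we replace $a$ by the even element $[a,a]$. This proves $(i)$.

For $(ii)$, suppose that $Z^{\le d-1}$ is concentrated in even degrees. It generates a polynomial algebra $P$, on which the differential vanishes for parity reasons. The map $P\to\rH^\bullet(\cA)$ is bijective in degrees $<d$ and injective in degree $d$. By Poincar\'e duality, $P$ has exactly one monomial $\mu$ of degree $d$, and every monomial of degree at most $d$ divides $\mu$.

Suppose that $x,y$ are distinct generators of $P$ with $\deg x\le\deg y$. Let $x^j$ be the highest power of $x$ dividing $\mu$. Since $y$ divides $\mu$, we have $\deg x^{j+1}\le\deg x^jy\le d$. So $x^{j+1}$ divides $\mu$, a contradiction. Thus $P$ has a single generator, and $\rH^\bullet(\cA)$ is monogenic.
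\end{proof}

\subsection{Proof of Theorem~\ref{sum}}
If both cohomology algebras are monogenic, then
\[
\rH^\bullet(M,\Q)\cong k[x,y]/(xy,\ x^{i}-c\,y^{j})
\]
with $x,y$ of even degree, $i,j\ge2$ and $c\ne0$. The two relations form a regular sequence, so their Koszul complex is a Sullivan model of $M$. Hence $M$ is elliptic, and \cite[Theorem 1.1]{BRZ2} applies.

Assume from now on that $\rH^\bullet(\cA_2)$ is not monogenic. We use the notation of Section~\ref{S2.1} for $\cA=\cA_1\#\cA_2$, and the same notation with a subscript $i$ for $\cA_i$. Then $V^\circ=V_1^\circ\oplus V_2^\circ$ is an orthogonal sum, $\cL^\circ$ is the free product $\cL_1^\circ*\cL_2^\circ$, and $dz=\omega_1+\omega_2$. Sending $z$ to $z_1+z_2$ and fixing $V^\circ$ defines a map of DG Lie algebras $\cL\to\cL_1*\cL_2$. It induces a weight-preserving chain map
\[
\pi:R_\n\to(R_1*R_2)_\n .
\]

By Lemma~\ref{classes}, choose cycles $a\in\cL_1^\circ$ and $b\in\cL_2^\circ$, with $b$ even, whose classes span one-dimensional abelian subalgebras $ka\subseteq\rH_\bullet(\cL_1)$ and $kb\subseteq\rH_\bullet(\cL_2)$. Put $\fb=ka*kb$.

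Let $(p,q,r)$ be admissible, and set $m=p-1$ and $n=q-1$. By Proposition~\ref{free} in the Appendix, there is a homogeneous $u\in\Sym^m\fb$ with
\begin{equation}\label{nonzero}
\pr_r\,\big|[a,u]\,b^n\big|\ne0\quad\text{in }(\U\fb)_\n .
\end{equation}
Lift $u$ to the $m$-th symmetric power of the free Lie algebra on two letters, and substitute the cycles $a$ and $b$. This gives a cycle in $\Sym^m\cL^\circ$, which we also call $u$. Put
\[
\alpha=|u\,\omega_1|,\qquad\alpha'=|a\,b^n| .
\]
These are cycles of $R_\n$, and by \eqref{plusone} they have weights $p$ and $q$. The Leibniz rule gives
\begin{equation}\label{leib}
\{\alpha',\alpha\}=\big|\{\alpha',u\}\,\omega_1\big|\pm\big|u\,\{\alpha',\omega_1\}\big| .
\end{equation}
The element $\{\alpha',u\}$ is a cycle of $R^\circ$, and $\omega_1=dz_1$ in $R_1*R_2$. So $\pi$ takes the first term of \eqref{leib} to a boundary.

For the second term we use \eqref{moment}. The letters of $\alpha'$ that lie in $V_1^\circ$ are those of $a$. Let $v_1\cdots v_\ell$ be a word occurring in $a$, and let $t$ be the signed rotation that moves the first letter of a word to the end. The contribution of this word to $\sum_{e\in V_1^\circ}[\partial_e\alpha',e]$ is
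\[
\sum_{j=1}^{\ell}(t^j-t^{j-1})(v_1\cdots v_\ell\,b^n)=b^n\,v_1\cdots v_\ell-v_1\cdots v_\ell\,b^n .
\]
Hence $\{\alpha',\omega_1\}=\pm[a,b^n]$. It follows that
\begin{equation}\label{answer}
\pi\big(\pr_r\{\alpha',\alpha\}\big)\ \equiv\ \pm\,\pr_r\big|[a,u]\,b^n\big|\quad\text{modulo boundaries.}
\end{equation}

It remains to see that the right-hand side is not a boundary. For any augmented DG algebras $R_1,R_2$, there is a natural decomposition of complexes
\[
(R_1*R_2)_\n=(R_1)_\n\oplus(R_2)_\n\oplus\bigoplus_{j\ge1}\big((\bar R_1\otimes\bar R_2)^{\otimes j}\big)_{\Z/j} .
\]
Call the last summand the mixed part. By the K\"unneth formula, its homology is the mixed part of $(\rH_\bullet R_1*\rH_\bullet R_2)_\n$. By the Poincar\'e--Birkhoff--Witt theorem, $\U(ka)$ embeds in $\rH_\bullet R_1=\U\rH_\bullet(\cL_1)$, and $\U(kb)$ embeds in $\rH_\bullet R_2$. Therefore the mixed part of $(\U\fb)_\n$ embeds in $\rH_\bullet((R_1*R_2)_\n)$.

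The element \eqref{nonzero} lies in the mixed part, because $\pr_r$ preserves the number of letters $a$ and of letters $b$. By naturality of $\pr_r$, its image is the class of the right-hand side of \eqref{answer}, up to sign. So $\pr_r\{\alpha',\alpha\}$ is nonzero in homology. \qed

\begin{remark}
Conjecture 1 of \cite{BRZ1} also predicts that the action of $\HC^{(p)}$ maps $\HH^{(q)}$ into $\HH^{(p+q-2)}$. This fails for the same manifolds. Indeed, $\alpha'=I(x)$, where $x\in\HH^{(q)}$ is the class of the symmetrization of $ab^n$, and $I$ is a weight-preserving map of Lie modules \cite[Theorems 2.2 and 3.2]{BRZ1}. Likewise, the formula $\{\alpha,\alpha'\}=\pm I(B\alpha\bullet B\alpha')$ shows that the loop product $\bullet$ of these manifolds is not Hodge graded.
\end{remark}

\subsection{Proof of Corollary~\ref{C1}}
By Miller's theorem \cite{Mi}, an $(n-1)$-connected closed manifold of dimension at most $4n-2$ is formal. So we may take $\cA=\rH^\bullet(M,\Q)$.

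Let $H'$ be the sum of the cohomology groups of degrees strictly between $0$ and $d$. It lies in degrees $n,\dots,d-n$. Since $2n>d-n$, all products of elements of $H'$ lie in $\cA^d$. Thus $\cA$ is determined by the pairing on $H'$, and orthogonal decompositions of $H'$ give connected sum decompositions of $\cA$. The space $H'$ is an orthogonal sum of nondegenerate lines and hyperbolic planes, each spanned by homogeneous elements.

If $\dim H'\le2$, then $\cA$ is monogenic, or a connected sum of two monogenic algebras, or the cohomology of a product of two spheres. In each case $M$ is elliptic. So (c) implies (b), and (b) implies (a) by \cite{BRZ2}.

If $\dim H'\ge3$, split off a line or a plane of smallest dimension. The complement has dimension at least $2$ and defines a non-monogenic algebra. By Theorem~\ref{sum}, the bracket is not Hodge graded. So (a) implies (c). \qed

\subsection{Proof of Theorem~\ref{T2}}
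The manifold $M$ is formal. The space $V^\circ$ has a symplectic basis $a_1,b_1,\dots,a_g,b_g$ in the even degree $e=n-1$, and $dz=\omega=\sum[a_i,b_i]$, where $z$ has degree $2e+1$. For $j\le4$, no word of degree $je$ contains $z$. So $\fs_{je}$ is a quotient of $((V^\circ)^{\otimes j})_{\Z/j}$. Its part of weight $j$ is the image of $\Sym^jV^\circ$, and abelianization shows that this space embeds.

In particular, $\fs_{2e}=\Sym^2V^\circ$ is the Lie algebra $\mathfrak{sp}(V^\circ)$. It acts on $\fs_{je}$ in the standard way, for either of the two brackets. The module $\fs_{3e}$ is the sum of $S=\Sym^3V^\circ$ and a quotient of $\Lambda^3V^\circ$. Hence $S$ is its only irreducible submodule of dimension $\dim S$. An isomorphism $\fs\cong\gr\fs$ would therefore preserve $S$, and the space $\{S,S\}$ would have the same dimension for both brackets.

In $\gr\fs$ we have $\{S,S\}\subseteq\Sym^4V^\circ$. In $\fs$ we have
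\[
\{|a_1^3|,|a_1^2b_1|\}=\pm3\,|a_1^4|,\qquad\{|a_1^3|,|b_1^3|\}=\pm9\,|a_1^2b_1^2| .
\]
By the first equality, $\{S,S\}$ contains the irreducible module $\Sym^4V^\circ$. The second bracket is the necklace example of \cite[\S3.5.2]{BRZ1}, and we check that it has a nonzero lower component in $\fs$.

Let $X,Y$ have degree $e$, and define $R\to k\langle X,Y\rangle$ by
\[
a_1,b_2\mapsto X,\qquad b_1,a_2\mapsto Y,
\]
sending all other generators to zero. This map kills $\omega$, so it is a chain map. It sends $\pr_2|a_1^2b_1^2|$ to
\[
\pr_2|X^2Y^2|=\tfrac13\big(|X^2Y^2|-|XYXY|\big)\ne0 .
\]
So in $\fs$ the space $\{S,S\}$ is strictly larger than $\Sym^4V^\circ$. \qed

\section{Hyperbolic manifolds with Hodge graded bracket}\label{S4}

\subsection{The manifolds}
Let $K$ be a triangulation of $S^2$, with vertex set $\cV$, satisfying two conditions:
\begin{itemize}
\item $K$ is \emph{flag}: every set of pairwise adjacent vertices is a simplex;
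\item $K$ has \emph{no squares}: every $4$-cycle in its edge graph has a chord.
\end{itemize}
For $\ell\ge5$, coning off the two $\ell$-gons of an $\ell$-gonal antiprism gives such a triangulation with $2\ell+2$ vertices. For $\ell=5$ this is the icosahedron.

Let $k[K]$ be the Stanley--Reisner ring of $K$, with generators $u_v$ of degree $2$. We recall some facts from \cite{DJ} and \cite{BP}. By the four colour theorem, there is a quasitoric manifold $N$ over the simple polytope dual to $K$. Any such $N$ is a smooth simply connected closed $6$-manifold, with $\rH^2(N,\Z)\cong\Z^{\#\cV-3}$ and
\[
\rH^\bullet(N,\Q)=k[K]/(\theta_1,\theta_2,\theta_3).
\]
The linear forms $\theta_1,\theta_2,\theta_3$ restrict to a spanning set of linear forms on every simplex. They are a regular sequence in the Cohen--Macaulay ring $k[K]$.

Fix $h$ with $3\le h\le\#\cV$, and choose linear forms $\theta_4,\dots,\theta_h$ representing part of a basis of $\rH^2(N,\Z)$. Let $M\to N$ be the principal $(S^1)^{h-3}$-bundle with these Chern classes. Then $M$ is a simply connected closed manifold of dimension $h+3$. Every dimension $d\ge6$ arises in this way, so Theorem~\ref{T3} follows from the next result.

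\begin{theorem}\label{toric}
The manifold $M$ is rationally hyperbolic, and
\[
\{\HC^{(p)}(M),\HC^{(q)}(M)\}=0\qquad\text{for all }p,q\ge3 .
\]
In particular, its string bracket is Hodge graded.
\end{theorem}

The last sentence follows from the displayed equality and \cite[Theorem 3.3]{BRZ1}, which covers $\min(p,q)\le2$. We will prove the equality by showing that the cup product in Proposition~\ref{cup} lands in a zero group.

\subsection{The Quillen model}\label{S4.2}
The description of the model is standard; compare \cite{DS,PR,Vy}. Let
\[
A=k\langle x_v:v\in\cV\rangle\big/\big(x_v^2,\ \ x_vx_w+x_wx_v\ \text{ for adjacent }v,w\big),\qquad\deg x_v=1 .
\]
Then $A=\U\fg$ for the graded Lie algebra $\fg$ with the same presentation. For $T\subseteq\cV$, let $K_T$ be the full subcomplex on $T$, and let $A_T=\U\fg_T$ be the corresponding subalgebra of $A$.

By Fr\"oberg's theorem \cite{Fr}, the ring $k[K_T]$ is Koszul with Koszul dual $A_T$. So the homology of a graded $\fg_T$-module $P$ is computed by the complex
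\[
\cK(T,P)=k[K_T]^\vee\otimes P,\qquad\partial=\sum_{v\in T}\iota_v\otimes x_v .
\]
Here $\vee$ is the graded dual, and $\iota_v$ is dual to multiplication by $u_v$. In the rest of this section, the index $s$ in $\rH_s$ and $\rH^s$ denotes Chevalley--Eilenberg degree. In $\cK(T,P)$ it is the polynomial degree in the $u_v$.

The forms $\theta_1,\dots,\theta_h$ are linearly independent functionals on $\fg/[\fg,\fg]$. Let $\fn\subseteq\fg$ be their common kernel. It is an ideal, and $\fg/\fn$ is an odd abelian Lie algebra of dimension $h$.

The manifold $N$ is formal \cite{Mi}, so $M$ has the model $\rH^\bullet(N,\Q)\otimes\Lambda(t_4,\dots,t_h)$ with $dt_i=\theta_i$. There are quasi-isomorphisms
\[
\rH^\bullet(N,\Q)\otimes\Lambda(t_4,\dots,t_h)\leftarrow k[K]\otimes\Lambda(t_1,\dots,t_h)\leftarrow\mathcal C^\bullet(\fg)\otimes\Lambda(t_1,\dots,t_h)\to\mathcal C^\bullet(\fn),
\]
where $\mathcal C^\bullet$ denotes Chevalley--Eilenberg cochains. The first comes from the regular sequence, the second from Koszulness, and the third sets $t_i$ and $\theta_i$ equal to zero. Hence $\fn$, with zero differential, is a Quillen model of $M$.

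These maps preserve $s$ if we give the $t_i$ degree $s=0$. The top class on the left has $s=3$. Proposition~\ref{cup} therefore gives
\begin{equation}\label{PD3}
\rH^s(\fn;P)\cong\rH_{3-s}(\fn;P)
\end{equation}
for every graded $\fn$-module $P$. In particular, $\rH^s(\fn;P)=0$ for $s>3$.

\subsection{Hochschild homology of $A$}
Let $W$ be the right-angled Coxeter group generated by involutions $v\in\cV$, in which adjacent vertices commute. Two reduced words for an element $g\in W$ differ by a sequence of commutations. So $g$ determines a monomial $x_g\in A$ up to sign. The $x_g$ form a basis of $A$. The product $x_gx_{g'}$ is $\pm x_{gg'}$ if the lengths add, and zero otherwise.

Let $\fg$ act on $A$ by commutators. The complex $\cK(T,A)$ is graded by multidegrees $\mu\in\mathbb N^{\cV}$, where $x_v$ and the dual of $u_v$ both have multidegree $e_v$, the $v$-th basis vector. Write $\mu(g)$ for the multidegree of $x_g$, and $\|\mu\|=\sum_v\mu_v$.

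For $S\subseteq\cV$, let $S^\perp$ be the set of vertices adjacent to every vertex of $S$; it is disjoint from $S$. By a \emph{component} of $S$ we mean a connected component of the graph on $S$ in which two distinct vertices are joined when they are \emph{not} adjacent in $K$.

\begin{lemma}\label{anchored}
If no component of $\supp\mu$ is contained in $T$, then $\rH_s(\fg_T;A)_\mu=0$ for all $s\ge1$.
\end{lemma}

\begin{proof}
We use induction on $\|\mu\|$, for all $T$ at once. The case $\mu=0$ is clear, so let $\mu\ne0$.

We recall the structure of double cosets of the subgroup $W_T$ generated by $T$ (see \cite[\S2.3]{AB}). Each double coset has a unique shortest element $g$. Put $U=T\cap gTg^{-1}$. Every element of $W_TgW_T$ is uniquely a product $g_1gg_2$ with $g_1,g_2\in W_T$ and $g_1$ shortest in $g_1W_U$, and the lengths add in this product.

In our case $U=T\cap(\supp\mu(g))^\perp$. Indeed, suppose that $vg=gv'$ with $v,v'\in T$. Then $v=v'$ by abelianization, and the reduced words $vg$ and $gv$ differ by commutations. If $v$ occurred in $g$, it could be moved to the front of $g$, contrary to minimality. So $v$ does not occur in $g$ and is adjacent to all its letters. The reverse inclusion is clear.

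It follows that $A$ is the direct sum of the $A_T$-bimodules $A_Tx_gA_T$, and that $A_Tx_gA_T$ is isomorphic to $A_T\otimes_{A_U}A_T$ with a shift by $\mu(g)$. Homology of $\fg_T$ with coefficients in a bimodule is Hochschild homology of $A_T$, and $A_T$ is free over $A_U$. Shapiro's lemma gives
\[
\rH_s(\fg_T;A_Tx_gA_T)_\mu\cong\rH_s(\fg_U;A_T)_{\mu'},\qquad\mu'=\mu-\mu(g).
\]
The right-hand side is zero unless $\mu'\ge0$ and $\supp\mu'\subseteq T$. If these conditions hold, it equals $\rH_s(\fg_U;A)_{\mu'}$. Also $g\ne1$, since $\supp\mu\not\subseteq T$, and so $\|\mu'\|<\|\mu\|$.

A component of $\supp\mu'$ contained in $U$ would be adjacent to all of $\supp\mu(g)$. It would then be a component of $\supp\mu$ contained in $T$, which is excluded. So the induction hypothesis applies to $U$ and $\mu'$.
\end{proof}

\begin{lemma}\label{connected}
If $\supp\mu$ has at least two vertices and only one component, then $\rH_s(\fg;A)_\mu=0$ for all $s\ge2$.
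\end{lemma}

\begin{proof}
Choose $v\in\supp\mu$. Put $T_0=\{v\}^\perp$, $T_1=\cV\setminus\{v\}$ and $T_2=T_0\cup\{v\}$. Every simplex of $K$ lies in $T_1$ or in $T_2$, and $T_1\cap T_2=T_0$. So there is an exact sequence of complexes
\[
0\to\cK(T_0,A)\to\cK(T_1,A)\oplus\cK(T_2,A)\to\cK(\cV,A)\to0 .
\]
None of the $T_i$ contains $\supp\mu$, since $\supp\mu$ contains both $v$ and another vertex not adjacent to $v$. By Lemma~\ref{anchored}, the first two complexes have no homology in multidegree $\mu$ for $s\ge1$. The long exact sequence gives the claim.
\end{proof}

The absence of squares enters in the next step.

\begin{proposition}\label{vanish}
$\rH_s(\fn;\Sym^p\fg)=0$ whenever $s>\max(1,3-p)$.
\end{proposition}

\begin{proof}
Let $E=\U(\fg/\fn)$, an exterior algebra on $h$ generators. By Shapiro's lemma, $\rH_\bullet(\fn;A)=\rH_\bullet(\fg;A\otimes E)$. This is computed by
\[
\cK(\cV,A)\otimes E\qquad\text{with differential }\partial+\partial',\qquad\partial'=\sum_v\iota_v\otimes\bar x_v,
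\]
where $\bar x_v$ is multiplication by the image of $x_v$ in $E$. All the constructions below respect the decomposition $A=\bigoplus_p\Sym^p\fg$.

Call a vertex $v\in\supp\mu$ \emph{isolated} if $\{v\}$ is a component of $\supp\mu$. Let $\hat\mu$ be obtained from $\mu$ by setting the coordinates of all isolated vertices equal to zero. Filter the complex by $\|\hat\mu\|$, where $\mu$ is the multidegree in the factor $\cK(\cV,A)$. The filtration is finite in each total degree.

The operator $\partial$ preserves $\mu$, and the $v$-th term of $\partial'$ replaces $\mu$ by $\mu-e_v$. This leaves $\hat\mu$ unchanged if $v$ is isolated, and lowers $\|\hat\mu\|$ otherwise. The associated graded complex is therefore a direct sum of complexes $Y_\nu$, indexed by the value $\nu$ of $\hat\mu$. We bound the homology of each.

\smallskip
\emph{The case $\nu\ne0$.} Every component of $S=\supp\nu$ contains two non-adjacent vertices. Two such components would produce a square, so $S$ has only one component. For the same reason, any two vertices of $\rho=S^\perp$ are adjacent. So $\rho$ is a simplex, possibly empty.

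The multidegrees $\mu$ with $\hat\mu=\nu$ are the sums $\nu+\kappa$ with $\supp\kappa\subseteq\rho$. The $x_v$ with $v\in\rho$ are graded central in $A_{S\cup\rho}$. Hence
\[
Y_\nu\cong\cK(\cV,A)_\nu\otimes\Lambda(x_v:v\in\rho)\otimes\big(k[\rho]^\vee\otimes E,\ \partial'\big)
\]
as complexes, where the middle factor lies in degree $s=0$.

The last factor is dual to the Koszul complex of $\theta_1,\dots,\theta_h$ on the polynomial ring $k[\rho]$. Since these forms span the linear forms of $k[\rho]$, its homology lies in polynomial degree $s=0$. By Lemma~\ref{connected}, the first factor has homology only for $s\le1$. Thus $\rH_s(Y_\nu)=0$ for $s\ge2$.

\smallskip
\emph{The case $\nu=0$.} Here $\supp\mu$ is a simplex, and $\partial$ vanishes. For a simplex $\tau$, let $x_\tau\in\Sym^{\#\tau}\fg$ be the product of the $x_v$ with $v\in\tau$, and let $\st\tau$ be the closed star of $\tau$. Then
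\[
Y_0=\bigoplus_{\tau\in K}x_\tau\otimes\big(k[\st\tau]^\vee\otimes E,\ \partial'\big),
\]
where the empty simplex is included.

The star is the join of $\tau$ with a sphere of dimension $2-\#\tau$. So $k[\st\tau]$ is Cohen--Macaulay of dimension $3$, and its Hilbert series in polynomial degree is $f(t)/(1-t)^3$ with $\deg f=3-\#\tau$. The forms $\theta_1,\theta_2,\theta_3$ are a system of parameters for this ring, hence a regular sequence. The Koszul complex of $\theta_1,\dots,\theta_h$ on $k[\st\tau]$ is therefore quasi-isomorphic to
\[
k[\st\tau]/(\theta_1,\theta_2,\theta_3)\otimes\Lambda(t_4,\dots,t_h),
\]
which lies in degrees $s\le3-\#\tau$. Only simplices with $\#\tau=p$ contribute to $\Sym^p\fg$. Together with the first case, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{toric}}
The link of a vertex of $K$ is a chordless cycle of length at least $5$. So there are distinct vertices $v,w,w'$ such that $v$ is adjacent to neither $w$ nor $w'$. The monomials $x_vx_w$ and $x_vx_{w'}$ generate a free subalgebra of $A$. Thus $A$ grows exponentially, and $\fg$ is infinite-dimensional. The same is true of $\fn\cong\pi_\bullet(\Omega M)\otimes\Q$, so $M$ is rationally hyperbolic.

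By Proposition~\ref{vanish} and \eqref{PD3},
\begin{equation}\label{coh}
\rH^0(\fn;\Sym^p\fg)=0\ \text{ for }p\ge1,\qquad\rH^1(\fn;\Sym^p\fg)=0\ \text{ for }p\ge2 .
\end{equation}
Let $p\ge2$. Differentiation in the directions of $\fg/\fn$ gives an exact sequence of $\fn$-modules
\[
0\to\Sym^p\fn\to\Sym^p\fg\to\Sym^{p-1}\fg\otimes(\fg/\fn),
\]
in which $\fn$ acts trivially on $\fg/\fn$. By \eqref{coh}, the last module has no invariants, and so neither does its submodule $\Sym^p\fg/\Sym^p\fn$. Hence $\rH^s(\fn;\Sym^p\fn)$ embeds in $\rH^s(\fn;\Sym^p\fg)$ for $s=0,1$. By \eqref{coh} again,
\[
\rH^0(\fn;\Sym^p\fn)=\rH^1(\fn;\Sym^p\fn)=0\qquad\text{for all }p\ge2 .
\]

Now let $\alpha$ and $\alpha'$ have weights at least $3$. The classes $\cD^{-1}B\alpha$ and $\cD^{-1}B\alpha'$ have coefficients in $\bigoplus_{p\ge2}\Sym^p\fn$. So both lie in $\rH^{\ge2}(\fn;\U\fn)$. Their cup product lies in $\rH^{\ge4}(\fn;\U\fn)$, which is zero by \eqref{PD3}. Proposition~\ref{cup} gives $\{\alpha,\alpha'\}=0$. \qed

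\section{Appendix: Cyclic words in two letters}

Let $X$ and $Y$ be even letters. Regard $k\langle X,Y\rangle$ as the enveloping algebra of the free Lie algebra on them, and put
\[
F^{m,n}_r=\pr_r|X^mY^n|\in k\langle X,Y\rangle_\n .
\]
Throughout this appendix we assume that
\begin{equation}\label{mnr}
m,n\ge2,\qquad2\le r\le m+n,\qquad r\equiv m+n\pmod2 .
\end{equation}
For a word $w$ of length $\ell$, let $\varphi_w(x)$ be the sum of the coefficients in $x$ of the $\ell$ rotations of $w$, counted with multiplicity. The functionals $\varphi_w$ descend to $k\langle X,Y\rangle_\n$ and separate its elements.

The computation in the next lemma is in the spirit of Goldberg's formula for the coefficients of $\log(e^Xe^Y)$ \cite{Go}.

\begin{lemma}\label{bern}
Under the assumptions \eqref{mnr}, $F^{m,n}_r\ne0$.
\end{lemma}

\begin{proof}
For $r=m+n$, this is seen by abelianizing. Let $r\le m+n-2$.

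The derivation $X\mapsto1$, $Y\mapsto0$ takes Lie elements to scalars, so it lowers weight by exactly one. It therefore sends $F^{m,n}_r$ to $mF^{m-1,n}_{r-1}$. The same holds with $X$ and $Y$ exchanged. Since $m+n-(r-2)\ge4$, we can apply $r-2$ of these derivations while keeping both exponents at least $2$. So it suffices to treat $r=2$, with $m+n$ even.

Let $\Psi^j$ be the $j$-fold coproduct followed by the $j$-fold product. It acts on $\Sym^r$ by $j^r$, and it sends the group-like series $e^Xe^Y$ to $(e^Xe^Y)^j$. Take $w=X^{m-1}Y^{n-1}XY$. Then, for all $j\ge1$,
\begin{equation}\label{adams}
\frac1{m!\,n!}\sum_{i}j^i\,\varphi_w(F^{m,n}_i)=\varphi_w\big((e^Xe^Y)^j\big).
\end{equation}

The right-hand side has the following interpretation. Arrange $2j$ slots $X_0,Y_0,\dots,X_{j-1},Y_{j-1}$ around a circle. We count the ways to distribute the letters of $w$, in cyclic order and going once around the circle, into slots of their own kind. Each slot that receives $c$ letters contributes a factor $1/c!$.

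There are $j$ choices for the slot of the first letter. From there, we record the increase of the slot index by a variable $t$; the total increase must be $j$. Passing from a run of $X$'s to a run of $Y$'s contributes $1/(1-t)$, and passing from $Y$'s to $X$'s contributes $t/(1-t)$. Let $G_c(t)$ be the contribution of a run of $c$ equal letters, measured from its first letter to its last. Then $G_1=1$. The distributions of $c$ letters into $i$ consecutive slots of their kind contribute $i^c/c!$ in total. Summing over the numbers of empty slots at the two ends gives
\[
\frac{t\,G_c(t)}{(1-t)^2}=\sum_{i\ge1}\frac{i^c}{c!}\,t^i .
\]

The word $w$ has runs of lengths $m-1,n-1,1,1$. Hence the right-hand side of \eqref{adams} equals
\[
j\cdot[t^j]\,\frac{t^2\,G_{m-1}(t)\,G_{n-1}(t)}{(1-t)^4}=\frac{j}{(m-1)!\,(n-1)!}\sum_{i=0}^{j-1}i^{m-1}(j-i)^{n-1}.
\]
For $c\ge1$, the polynomial $\sum_{i=0}^{j-1}i^c$ in $j$ has no constant term, and its linear coefficient is the Bernoulli number $\mathsf B_c$. Expanding $(j-i)^{n-1}$ and comparing coefficients of $j^2$ in \eqref{adams}, we obtain
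\[
\varphi_w(F^{m,n}_2)=(-1)^{n-1}\,mn\,\mathsf B_{m+n-2}.
\]
This is nonzero because $m+n-2$ is even.
\end{proof}

\begin{proposition}\label{free}
Let $\fb=ka*kb$ be the free product of two one-dimensional abelian graded Lie algebras, where $b$ is even and $a$ has either parity. Under the assumptions \eqref{mnr}, there is a homogeneous $u\in\Sym^m\fb$ such that $\pr_r\big|[a,u]\,b^n\big|\ne0$ in $(\U\fb)_\n$.
\end{proposition}

\begin{proof}
Define $\Phi:\Sym^m\fb\to(\U\fb)_\n$ by $\Phi(u)=\pr_r|u\,b^n|$, and suppose that $\Phi([a,u])=0$ for all $u$. Clearly $\Phi([b,u])=0$ for all $u$. Since $a$ and $b$ generate $\fb$, it follows that
\begin{equation}\label{inv}
\Phi([x,u])=0\qquad\text{for all }x\in\fb,\ u\in\Sym^m\fb .
\end{equation}
Write $F=F^{m,n}_r$. By naturality of $\pr_r$, we have $\Phi(y^m)=F(y,b)$ for every even $y\in\fb$, homogeneous or not.

Put $\ell=m+n$. Let $\xi=\operatorname{diag}(\xi_1,\dots,\xi_\ell)$ be a rational matrix such that the differences $\xi_i-\xi_j$, $i\ne j$, are pairwise distinct and the powers $\xi_i^n$ are pairwise distinct. Such matrices are Zariski dense among diagonal matrices. We construct a parity-preserving representation of $\fb$.

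If $a$ is even, let $\fb$ act on $k^\ell$, with $b$ acting by $\xi$ and $a$ by the matrix $J$ whose entries all equal $1$. Applying polynomials in $\operatorname{ad}\xi$ to $J$ gives all off-diagonal matrix units. So the image of $\fb$ contains $\mathfrak{sl}_\ell$.

If $a$ is odd, let $\fb$ act on $k^{\ell|\ell}$ by
\[
b\mapsto\begin{pmatrix}\xi&0\\0&\xi'\end{pmatrix},\qquad a\mapsto\begin{pmatrix}0&J\\cc^{\mathsf T}&0\end{pmatrix}.
\]
Here $\xi'$ is diagonal and is chosen so that the differences of all $2\ell$ diagonal entries are pairwise distinct. The column vector $c$ has nonzero entries with sum zero, so that the matrix of $a$ squares to zero. As before, the image of $\fb$ contains all odd matrix units. Taking their brackets, we see that the image of the even part of $\fb$ contains $\mathfrak{sl}_\ell$, placed in the upper left block.

In both cases, if an even element $y\in\fb$ maps to $\gamma\in\mathfrak{sl}_\ell$, then the supertrace of $F(y,b)$ is
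\[
f(\gamma):=\tr F(\gamma,\xi).
\]
Apply \eqref{inv} with $u=y^m$ and with $x$ an even lift of an element $\delta\in\mathfrak{sl}_\ell$. It says that the derivative of $f$ at $\gamma$ in the direction $[\delta,\gamma]$ is zero. So the polynomial $f$ on $\mathfrak{sl}_\ell$ is invariant under conjugation.

A diagonal $\gamma$ commutes with $\xi$, and in an abelian Lie algebra the product $\gamma^m\xi^n$ has pure weight $m+n$. So, for diagonal $\gamma$,
\[
f(\gamma)=\tr(\gamma^m\xi^n)\ \text{ if }r=m+n,\qquad f(\gamma)=0\ \text{ if }r<m+n .
\]

If $r=m+n$, evaluating $f$ on the conjugate matrices $E_{11}-E_{22}$ and $E_{11}-E_{33}$ gives $\xi_2^n=\xi_3^n$. This contradicts the choice of $\xi$.

If $r<m+n$, then $f=0$, because diagonalizable matrices are Zariski dense. This holds for a dense set of diagonal $\xi$. By simultaneous conjugation and density, $\tr F(\gamma,\eta)=0$ for all $\gamma\in\mathfrak{sl}_\ell$ and $\eta\in\mathfrak{gl}_\ell$. Given a word $w=w_1\cdots w_\ell$ in $X$ and $Y$, take
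\[
\gamma=\sum_{w_i=X}E_{i,i+1},\qquad\eta=\sum_{w_i=Y}E_{i,i+1},
\]
with indices modulo $\ell$. Then $\tr F(\gamma,\eta)=\varphi_w(F)$. Hence $F=0$, contrary to Lemma~\ref{bern}.

So $\Phi([a,u])\ne0$ for some $u$, and by linearity $u$ may be taken homogeneous.
\end{proof}

\end{document}
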